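\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,mathrsfs,proof}
\newcommand{\seq}{\triangleright}
\newcommand{\mto}{\multimap}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\unit}{\mathrm{I}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\MIX}{\mathsf{MIX}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Jn}{\mathrm{Join}}
\newcommand{\baseB}{\mathscr{B}}
\newcommand{\vB}{\vdash_{\!\baseB}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Unification with Parameters in Multiplicative Linear Logic is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Unification in Multiplicative Linear Logic}
\institute{}
\maketitle

\begin{abstract}
We prove that unification with parameters is undecidable in multiplicative
linear logic, already for five parameters and with implication as the only
connective. The result covers every logic from the implicational
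Lambek--van Benthem calculus up to classical multiplicative linear logic with
mix, including BCI and intuitionistic multiplicative linear logic (IMLL).
As in the simulation base of the base-extension semantics for IMLL,
we give an atom the rules of a formula. We let that formula contain the
atom, and show that the resulting circular definition has exactly one
solution. This allows finitely many sequents to express multiplication, and
so to define any recursively enumerable set.
\end{abstract}

\section{Introduction}\label{sec:intro}

A problem of \emph{derivability} concerns finished formulas. A problem of
\emph{unification} concerns formulas with gaps. Some atoms, the
\emph{parameters}, are fixed, while the others, the \emph{variables}, may be
replaced. For a logic $L$ and a finite set of sequents $\varPi$,
\[
\mbox{$\varPi$ is unifiable in $L$}\quad\mbox{iff}\quad
\mbox{$\sigma\varPi\subseteq L$ for a substitution $\sigma$ fixing the parameters.}
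\]
For example, if $p$ and $q$ are parameters, then $X,\,p\mto q\seq q$ is
unified by $X:=p$ and by $X:=(p\mto q)\mto q$. In IMLL the parameters are the
whole difficulty: without them, putting the unit for every variable unifies
every problem.

Rybakov~\cite{rybakov} showed that unification and admissibility with
parameters are decidable for intuitionistic logic and for many transitive
modal logics; see also Je\v{r}\'abek~\cite{jerabek} and the survey by Baader
and Ghilardi~\cite{bg}. Wolter and Zakharyaschev~\cite{wz} obtained
undecidability in the presence of a universal modality. Multiplicative linear
logic~\cite{girard} has no such modality, no additives, and no means of
copying a hypothesis, and its derivability problem is NP-complete
(Kanovich~\cite{kanovich}). Unification for it is the question whether a
sequent with variable types has a derivable instance, which belongs to van
Benthem's~\cite{vb} study of variable polymorphism in categorial grammar.

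The nearest results lie on either side of this question.
Pentus~\cite{pentus} solved problems of the special shape
$\{\phi\seq X,\ \psi\seq X\}$, with $\phi$ and $\psi$ free of variables: in
the commutative case it suffices to count atoms. Lincoln, Scedrov, and
Shankar~\cite{lss}, and Lafont and Scedrov~\cite{ls}, proved that the full
second-order multiplicative logics are undecidable. They recover contraction
from a quantified formula that is instantiated with quantified formulas. A
unification problem has only one block of quantifiers, instantiated once and
without quantifiers, so this method is not available. To our knowledge, the
decidability of the general problem has been open. We settle it negatively.

Our tool has an analogue in proof-theoretic semantics. Gheorghiu, Gu, and
Pym~\cite{ggp}, following Sandqvist~\cite{sandqvist}, prove completeness for
IMLL by building a \emph{base} of atomic rules in which an atom behaves as a
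chosen formula does. We make the atom $p$ behave as $C[p]$, where
\[
C[\phi] := (\phi\mto r)\mto s.
\]
The base is then circular, and it identifies the formulas
$p, C[p], C[C[p]],\dots$, which will be our numerals.

A first attempt at saying that $X$ is a numeral is the sequent
\[
X,\ p\mto C[p]\ \seq\ C[X].
\]
It says that adding a layer at the bottom of $X$ yields $X$ with a layer
added at the top. This imitates the commutation equations by which numerals
are defined in second-order unification (Goldfarb~\cite{goldfarb}). Alone it
is too weak, since $\theta\otimes p$ satisfies it for every $\theta$. The
converse sequent
\[
C[X],\ C[p]\mto p\ \seq\ X
\]
is also too weak, since $\theta\mto p$ satisfies it. Together, however, the
two make $X$ a fixed point of $C$ in the circular base, and we prove that
there is only one such fixed point up to interderivability. Putting one
numeral in the place of $r$ in a second circular definition then gives
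multiplication, and Hilbert's tenth problem reduces to unification.

Section~\ref{sec:bases} recalls simulation bases and makes them circular.
Section~\ref{sec:mll} fixes the logics and states the main theorem.
Section~\ref{sec:unif} gives the encoding of arithmetic and proves it sound
and complete. Section~\ref{sec:conclusion} summarizes the results and their
limits. The proofs of the auxiliary claims are in the appendices.

\section{Simulation Bases for IMLL}\label{sec:bases}

This section compares our constructions with those of~\cite{ggp}. The later
proofs are self-contained.

\subsection{Formulas as Atoms}

A \emph{base} is a set of rules
$(P_1\seq p_1,\dots,P_n\seq p_n)\Rightarrow p$ between atoms, in which the
$P_i$ are multisets. Such a rule derives $p$ from the union of
$S_1,\dots,S_n$ whenever each $p_i$ has been derived from $S_i,P_i$. The
completeness proof in~\cite{ggp} assigns an atom $\xi^\flat$ to each relevant
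formula $\xi$ and gives it the rules of $\xi$. For an implication these are
\[
(\phi^\flat\seq\psi^\flat)\Rightarrow(\phi\mto\psi)^\flat
\qquad\mbox{and}\qquad
\bigl(\seq(\phi\mto\psi)^\flat,\ \seq\phi^\flat\bigr)\Rightarrow\psi^\flat .
\]
In the resulting \emph{simulation base}, $\xi$ and $\xi^\flat$ are
interchangeable.

The same paper defines the tensor by its elimination rule with an atomic
conclusion. Similarly, we represent a multiset $\varDelta$ by the formula
$(\varDelta\mto o)\mto o$, for an atom $o$. This keeps our encoding
implicational (Lemma~\ref{lem:join}).

\subsection{Formulas as Atoms, revisited}

In~\cite{ggp}, the atom assigned to a compound formula is always new. The
rules make sense without this restriction.

\begin{example}\label{ex:circ}
Put $C[p]^\flat:=p$ and let $h$ be $(p\mto r)^\flat$. The base is
\[
(p\seq r)\Rightarrow h,\quad (\seq h,\ \seq p)\Rightarrow r,\quad
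(h\seq s)\Rightarrow p,\quad (\seq p,\ \seq h)\Rightarrow s .
\]
Here $p$ obeys the introduction and elimination rules of $(p\mto r)\mto s$.
\end{example}

This is a partial inductive definition in the sense of
Halln\"as~\cite{hallnas}. Schroeder-Heister~\cite{psh} showed that such
definitions are compatible with cut elimination when contraction is absent.
As we also wish to treat classical logics, Section~\ref{sec:complete} uses
the base in the form of two sequent rules that unfold the defined atom.

\section{Multiplicative Linear Logic}\label{sec:mll}

\begin{definition}[Formula]
Formulas are given by the following grammar, in which $a$ is an atom:
\[
\phi,\psi::= a\mid a^\bot\mid\unit\mid\phi\otimes\psi\mid\phi\parr\psi .
\]
Negation is defined by De Morgan duality, with $\unit^\bot=\unit$, and
$\phi\mto\psi$ is $\phi^\bot\parr\psi$. A formula is \emph{implicational} if
it is built from atoms by $\mto$.
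\end{definition}

An atom $a$ \emph{occurs} in $\phi$ if the literal $a$ or the literal $a^\bot$
does. It occurs \emph{positively} if the literal $a$ does. Contexts are finite
multisets, and a comma denotes their union.

\begin{definition}[Systems $\LP$ and $\MIX$]
The two systems are given in Figure~\ref{fig:rules}. In $\LP$, formulas are
implicational and all antecedents are non-empty. We write $\vdash\varDelta$
if $\varDelta$ is derivable in $\MIX$, and read a sequent
$\varGamma\seq\phi$ in $\MIX$ as $\varGamma^\bot,\phi$.
\end{definition}

\begin{figure}[t]
\hrule
\[
\infer{\phi\seq\phi}{}\quad
\infer{\varGamma\seq\phi\mto\psi}{\varGamma,\phi\seq\psi}\quad
\infer{\varGamma,\varDelta,\phi\mto\psi\seq\chi}
      {\varGamma\seq\phi & \varDelta,\psi\seq\chi}\quad
\infer{\varGamma,\varDelta\seq\chi}{\varGamma\seq\phi & \varDelta,\phi\seq\chi}
\]
\[
\infer{a,a^\bot}{}\qquad \infer{\unit}{}\qquad \infer{\varnothing}{}\qquad
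\infer{\varDelta,\varDelta'}{\varDelta & \varDelta'}\qquad
\infer{\varDelta,\phi\parr\psi}{\varDelta,\phi,\psi}\qquad
\infer{\varDelta,\varDelta',\phi\otimes\psi}{\varDelta,\phi & \varDelta',\psi}
\]
\hrule
\caption{Systems $\LP$ (above) and $\MIX$ (below)}\label{fig:rules}
\end{figure}

Thus $\LP$ is the implicational Lambek--van Benthem calculus~\cite{vb}, and
$\MIX$ is classical multiplicative linear logic with the mix
rules~\cite{fr} and with its two units identified.

\begin{definition}[Multiplicative Logic]
A \emph{multiplicative logic} is a set of sequents, in a multiplicative
language with $\mto$, that contains every sequent derivable in $\LP$ and
contains only sequents derivable in $\MIX$.
\end{definition}

Examples are $\LP$, BCI, IMLL, and classical multiplicative linear logic
(MLL), with or without units or mix. A unifier may use all the connectives of
the logic, and any atoms.

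We use the five parameters $p,r,s,q,t$. For a formula $\rho$ and an atom $b$,
let
\[
C_{\rho,b}[\phi]:=(\phi\mto\rho)\mto b,
\qquad\mbox{and let}\qquad \overline n:=C_{r,s}^{\,n}[p]
\]
be the \emph{numeral} of $n\in\mathbb N$, the exponent denoting iteration.

\begin{theorem}\label{thm:main}
For every recursively enumerable $S\subseteq\mathbb N$ there is a finite set
$\varPi(X)$ of implicational sequents, with parameters among $p,r,s,q,t$,
such that for every multiplicative logic $L$ and every $n\in\mathbb N$,
\[
\mbox{$\varPi(\overline n)$ is unifiable in $L$}\qquad\mbox{iff}\qquad n\in S .
\]
\end{theorem}

Numbers are read off formulas by counting. The \emph{count} $\#\phi$ lies in
the free abelian group on the atoms. It is defined by $\#a=a$,
$\#a^\bot=-a$, and $\#\unit=0$, and is additive over $\otimes$, $\parr$, and
multisets. By induction on derivations, $\vdash\varDelta$ implies
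$\#\varDelta=0$. Hence $\#\varGamma=\#\phi$ for every sequent
$\varGamma\seq\phi$ of a multiplicative logic. Note that
\begin{equation}\label{eq:count}
\#C_{\rho,b}^{\,k}[a]=a+k(b-\#\rho),
\qquad
\#\overline n=p+n\delta,\quad\mbox{where }\delta:=s-r .
\end{equation}

The following is a version of the conjoinability theorem of
Pentus~\cite{pentus}. It is proved in Appendix~\ref{app:join} in the form we
need.

\begin{lemma}\label{lem:join}
Let $\varGamma$ and $\varDelta$ be non-empty multisets of implicational
formulas with $\#\varGamma=\#\varDelta$. There is an implicational $\chi$ such
that $\LP$ derives both $\varGamma\seq\chi$ and $\varDelta\seq\chi$.
\end{lemma}

\section{Unification for Multiplicative Linear Logic}\label{sec:unif}

We define the encoding in Section~\ref{sec:encoding}. Solutions of equations
are turned into unifiers in Section~\ref{sec:sound}, and unifiers into
solutions in Section~\ref{sec:complete}. Section~\ref{sec:undec} draws the
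consequences.

\subsection{Arithmetic in Sequents}\label{sec:encoding}

The encoding is made from two kinds of problem. With $C:=C_{\rho,b}$, put
\begin{align*}
\Fix(\chi;a,\rho,b)&:=\bigl\{\ \chi,\,a\mto C[a]\seq C[\chi]\ ;\ \
   C[\chi],\,C[a]\mto a\seq\chi\ \bigr\},\\
\Jn(\varGamma;\varDelta)&:=\{\ \varGamma\seq W\ ;\ \ \varDelta\seq W\ \},
\end{align*}
where $W$ is a new variable at each use.

\begin{definition}[Encoding]
A \emph{system} $E$ is a finite set of equations of the forms $x=1$,
$x+y=z$, and $xy=z$. The problem $\varPi_E$ has a variable $X_x$ for each
unknown $x$ of $E$, and is the union of the problems in
Figure~\ref{fig:enc}. The variables $Z_0,Z_1,Z_2$ are new for each product.
\end{definition}

\begin{figure}[t]
\hrule
\[
\begin{array}{l@{\qquad}l}
\mbox{each unknown }x & \Fix(X_x;p,r,s)\\[1mm]
x=1 & \Jn(X_x;\ \overline1)\\[1mm]
x+y=z & \Jn(X_x,X_y;\ X_z,\overline0)\\[1mm]
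xy=z & \Fix(Z_0;q,\overline0,t),\quad \Fix(Z_1;q,\overline1,t),\quad
       \Fix(Z_2;q,X_x,t),\\[1mm]
     & \Jn(Z_1,X_y;\ Z_0,\overline0),\quad \Jn(Z_2,X_z;\ Z_0,\overline0)
\end{array}
\]
\hrule
\caption{The Unification Problem $\varPi_E$}\label{fig:enc}
\end{figure}

The last row is explained by a calculation. Suppose that integers
$x,y,z,m_0,m_1,m_2$ satisfy $\#X_x=p+x\delta$, $\#X_y=p+y\delta$,
$\#X_z=p+z\delta$, and
\begin{equation}\label{eq:Z}
\begin{gathered}
\#Z_0=q+m_0(t-p),\qquad \#Z_1=q+m_1(t-p-\delta),\\
\#Z_2=q+m_2(t-p-x\delta).
\end{gathered}
\end{equation}
Compare the coefficients of $t$ and of $s$. The two sides of the first $\Jn$
have equal counts iff $m_1=m_0$ and $y=m_1$. Those of the second have equal
counts iff $m_2=m_0$ and $z=m_2x$. So both agree iff
\begin{equation}\label{eq:mult}
m_0=m_1=m_2=y\qquad\mbox{and}\qquad z=xy .
\end{equation}

\subsection{Soundness}\label{sec:sound}

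\begin{theorem}[Soundness]\label{thm:sound}
Every solution of $E$ in $\mathbb N$ gives a unifier $\sigma$ of $\varPi_E$ in
$\LP$ with $\sigma X_x=\overline x$ for each unknown $x$.
\end{theorem}

\begin{proof}
Let $C=C_{\rho,b}$ with $\rho$ implicational. If $\LP$ derives
$\theta,\phi\seq\psi$, then it derives $\theta,\psi\mto\rho\seq\phi\mto\rho$,
and hence $\theta,C[\phi]\seq C[\psi]$. Apply this $k$ times to each of
\[
a,\ a\mto C[a]\seq C[a]\qquad\mbox{and}\qquad C[a],\ C[a]\mto a\seq a .
\]
The results are the two sequents of $\Fix(C^k[a];a,\rho,b)$.

Now put $\sigma X_x:=\overline x$. For a product $xy=z$, put
\[
\sigma Z_0:=C_{\overline0,t}^{\,y}[q],\qquad
\sigma Z_1:=C_{\overline1,t}^{\,y}[q],\qquad
\sigma Z_2:=C_{\overline x,t}^{\,y}[q].
\]
Every $\Fix$ is then unified. By \eqref{eq:count} and \eqref{eq:mult}, the two
sides of every $\Jn$ have equal counts. Lemma~\ref{lem:join} supplies a value
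for its variable $W$. \qed
\end{proof}

\subsection{Completeness}\label{sec:complete}

\begin{theorem}[Completeness]\label{thm:complete}
If $\sigma$ unifies $\varPi_E$ in $\MIX$, then $E$ has a solution in
$\mathbb Z$ with $\#\sigma X_x=p+x\delta$ for each unknown $x$.
\end{theorem}

The difficulty is that the values of $\sigma$ are arbitrary formulas. We
analyse them in a circular base.

Fix distinct atoms $a$ and $b$, and a formula $\rho$ in which neither occurs
and for which $\#\rho\neq0$. Let $C:=C_{\rho,b}$, so that
\[
C[\phi]=(\phi\otimes\rho^\bot)\parr b,\qquad
C[\phi]^\bot=(\phi^\bot\parr\rho)\otimes b^\bot .
\]

\begin{definition}[Circular Base]
The base $\baseB$ consists of the rules
\[
\infer{\varDelta,a}{\varDelta,C[a]}\qquad\qquad
\infer{\varDelta,a^\bot}{\varDelta,C[a]^\bot}
\]
We write $\vB$ for derivability in $\MIX$ extended by $\baseB$. We write
$\phi\le\psi$ for $\vB\phi^\bot,\psi$, and $\phi\equiv\psi$ when both
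$\phi\le\psi$ and $\psi\le\phi$.
\end{definition}

Cut is admissible for $\vB$ (Lemma~\ref{lem:cut}). Consequently, $\le$ is a
preorder, $\otimes$ and $\parr$ are monotone, and the rule for $\parr$ is
invertible. Also $a\equiv C[a]$. The base plays no part in deriving a multiset
in which $a$ does not occur, so counting gives
\begin{equation}\label{eq:rho}
\mbox{neither}\quad\vB\rho^\bot\quad\mbox{nor}\quad\vB\rho^\bot,b .
\end{equation}

\begin{definition}[Residue]
A \emph{residue} of a multiset is obtained from it by finitely many of the
following moves: delete a member; replace a member $\phi\otimes\psi$ or
$\phi\parr\psi$ by $\phi,\psi$; replace a member $a$ by $C[a]$, or a member
$a^\bot$ by $C[a]^\bot$.
\end{definition}

In each rule, the union of the premisses is a residue of the conclusion.

Guarded recursive equations have unique solutions among trees (see Amadio and
Cardelli~\cite{ac}). We need uniqueness up to interderivability.

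\begin{theorem}[Uniqueness]\label{thm:unique}
If $\chi\equiv C[\chi]$, then $\chi\equiv a$.
\end{theorem}

The proof rests on four claims, established in Appendix~\ref{app:circ}. The
last three assume that $\chi\equiv C[\chi]$.

\begin{description}
\item[Circ-Split] If $\vB\varDelta,\phi\otimes\psi$, then $\varDelta$ has a
residue $\varTheta,\varTheta'$ with $\vB\varTheta,\phi$ and
$\vB\varTheta',\psi$, such that $\vB\varTheta,\phi'$ implies
$\vB\varDelta,\phi'\otimes\psi$ for every $\phi'$.
\item[Circ-Depth] If $\vB\chi^\bot,\varTheta$, then $a$ occurs positively in
$\varTheta$.
\item[Circ-Prime] If $\chi\equiv\phi\otimes\psi$, then $\chi\equiv\phi$ or
$\chi\equiv\psi$.
\item[Circ-Cancel] If $\chi\le C[\phi]$, then $\chi\le\phi$.
\end{description}

The first claim locates the formulas from which a factor is proved. The second
says that a fixed point is infinitely deep, so that only the circular atom can
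absorb it. The third and fourth allow us to strip a layer from any
representative of $\chi$ and obtain another representative.

\begin{proof}[Theorem~\ref{thm:unique}]
Call a formula \emph{native} if it is a subformula of $C[a]$ or of
$C[a]^\bot$. The \emph{weight} of a native formula is $0$. The weight of any
other formula is $1$ plus the weights of its immediate subformulas. Negation
preserves weight. No move increases the total weight of a multiset, and a move
applied to a non-native member decreases it.

Choose $\gamma\equiv\chi$ of least weight. From $\gamma\le C[\chi]$ we get
$\vB\gamma^\bot,b,\chi\otimes\rho^\bot$. By (Circ-Split), $\gamma^\bot,b$ has
a residue $\varTheta,\varTheta'$ with
\[
\vB\varTheta,\chi\qquad\mbox{and}\qquad\vB\varTheta',\rho^\bot .
\]
Let $\phi$ be the tensor of the negations of the members of $\varTheta$, or
$\unit$ if there are none. Then $\phi\le\chi$. Since $\vB\varTheta,\phi$, the
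last part of (Circ-Split) gives $\gamma\le C[\phi]$. Hence $\chi\le\phi$ by
(Circ-Cancel), and so $\chi\equiv\phi$. By (Circ-Depth), $\varTheta$ is not
empty. By repeated use of (Circ-Prime), $\chi\equiv\theta^\bot$ for some
$\theta\in\varTheta$.

Suppose that $\gamma$ is not native. By minimality, $\theta$ weighs at least as
much as $\gamma$. So no move was applied to $\gamma^\bot$, and $\theta$ is
$\gamma^\bot$ itself. Then $\varTheta'$ is empty or consists of $b$,
contradicting \eqref{eq:rho}.

Therefore $\gamma$ is native. As $\vB\chi^\bot,\gamma$, the atom $a$ occurs
positively in $\gamma$ by (Circ-Depth). So $\gamma$ is $a$, $C[a]$, or
$a\otimes\rho^\bot$. In the first two cases $\chi\equiv a$. In the third,
(Circ-Prime) gives $\chi\equiv a$ or $\chi\equiv\rho^\bot$, and (Circ-Depth)
excludes the latter. \qed
\end{proof}

Uniqueness in the base yields information about formulas outside it.

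\begin{proposition}\label{prop:fix}
Let $a$, $b$, and $\rho$ be as above, and suppose that $\MIX$ derives both
sequents of $\Fix(\chi;a,\rho,b)$. Then
\begin{enumerate}
\item $\#\chi=a+k(b-\#\rho)$ for some $k\in\mathbb Z$, and
\item every atom occurring in $\chi$ occurs in $C[a]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\vB a\mto C[a]$ and $\vB C[a]\mto a$. Cutting these against the two
sequents gives $\chi\equiv C[\chi]$. By Theorem~\ref{thm:unique},
$\chi\equiv a$.

Each rule of $\baseB$ changes the count by $\pm(b-\#\rho)$. So the count of a
derivable multiset is an integer multiple of $b-\#\rho$. Applied to
$a^\bot,\chi$, this gives the first statement.

For the second we use Soboci\'nski's three-valued matrix~\cite{sob}. Call an
atom \emph{foreign} if it does not occur in $C[a]$. For foreign $c$, put
$v(c)=1$ and $v(c^\bot)=-1$. Give all other literals, and $\unit$, the value
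$0$. Let $v(\phi\otimes\psi)$ be $-1$ if either factor has value $-1$, and
the maximum of the two values otherwise. Let $v(\phi\parr\psi)$ be $1$ if
either has value $1$, and the minimum otherwise. Then
$v(\phi^\bot)=-v(\phi)$, and $v(\phi)=0$ iff no foreign atom occurs in $\phi$.

By induction on derivations, if $\vB\varDelta$, then some member of
$\varDelta$ has value $1$ or all have value $0$. In the case of $\otimes$, if
no side formula has value $1$, then both factors have value at least $0$;
either one of them has value $1$, and so does the tensor, or every formula has
value $0$. The other cases are immediate, as $v(a)=v(C[a])=0$. Applied to
$\chi^\bot,a$ and to $a^\bot,\chi$, this gives $v(\chi)=0$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:complete} --- Completeness]
Apply Proposition~\ref{prop:fix} to each $\sigma X_x$, with
$(a,\rho,b)=(p,r,s)$. We obtain an integer $x$ with
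$\#\sigma X_x=p+x\delta$, and we learn that only $p,r,s$ occur in
$\sigma X_x$.

It follows that each of $\overline0$, $\overline1$, and $\sigma X_x$ has
non-zero count and contains neither $q$ nor $t$. So the proposition applies
again, with $a=q$, $b=t$, and any one of these formulas as $\rho$. For each
product, it gives integers $m_0,m_1,m_2$ for which the values of
$Z_0,Z_1,Z_2$ satisfy \eqref{eq:Z}.

Finally, the two sides of each $\Jn$ have the same count as $\sigma W$. For
the second and third rows of Figure~\ref{fig:enc}, the coefficients of $s$
give $x=1$ and $x+y=z$. For the last row, \eqref{eq:mult} gives $z=xy$. \qed
\end{proof}

\subsection{Undecidability}\label{sec:undec}

We use the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{mat} in the
following form: for every recursively enumerable $S\subseteq\mathbb N$ there
is an integer polynomial $P$ such that, for $n\in\mathbb N$, we have $n\in S$
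iff $P(n,y_1,\dots,y_k)=0$ for some $y_1,\dots,y_k\in\mathbb Z$.

\begin{proof}[Theorem~\ref{thm:main}]
In $P(x_0,y_1,\dots,y_k)=0$, replace each $y_i$ by $y_i'-y_i''$, move the
negative terms to the right, and add $1$ to both sides. Both sides now have
coefficients in $\mathbb N$. Naming their subterms by new unknowns gives a
system $E$. If $n\in S$, then $E$ has a solution in $\mathbb N$ with $x_0=n$.
If $E$ has a solution in $\mathbb Z$ with $x_0=n$, then $n\in S$.

Let $\varPi(X)$ be $\varPi_E$, with $X$ the variable $X_{x_0}$. If $n\in S$,
then $\varPi(\overline n)$ is unifiable in $\LP$ by Theorem~\ref{thm:sound},
and hence in $L$. Conversely, a unifier of $\varPi(\overline n)$ in $L$ gives
a unifier of $\varPi_E$ in $\MIX$ that sends $X$ to $\overline n$. By
Theorem~\ref{thm:complete}, $E$ has an integer solution with $x_0=n$. \qed
\end{proof}

A rule with parameters is \emph{admissible} in $L$ if every unifier of its
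premisses in $L$ unifies its conclusion.

\begin{corollary}\label{cor:main}
Let $L$ be a multiplicative logic.
\begin{enumerate}
\item Unifiability in $L$ is $\Sigma^0_1$-hard, and admissibility with
parameters is $\Pi^0_1$-hard, already for implicational sequents with five
parameters and a fixed number of variables. If $L$ is decidable, the two
problems are complete for these classes.
\item If $L$ contains BCI, it is undecidable whether a single implicational
formula with five parameters has an instance that is a theorem of $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, take $S$ to be $\Sigma^0_1$-complete. Since $p\seq q$
is not in $L$, the rule with premisses $\varPi(\overline n)$ and conclusion
$p\seq q$ is admissible iff $n\notin S$. The upper bounds follow by
enumerating substitutions.

For the second, turn the sequents of $\varPi(\overline n)$ into formulas
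$\phi_1,\dots,\phi_k$ by moving their antecedents to the right, and put
\[
\varPhi:=(\phi_1\mto\cdots\mto\phi_k\mto p)\mto p .
\]
If $n\in S$, then an instance of $\varPhi$ is a theorem of BCI. Conversely, if
$\vdash\sigma\varPhi$, then
$\vdash\sigma\phi_1\otimes(\cdots\otimes(\sigma\phi_k\otimes p^\bot)),\,p$.
When the tensors are taken apart, the side formula $p$ has to accompany
$p^\bot$. So $\vdash\sigma\phi_i$ for each $i$, and $n\in S$ by
Theorem~\ref{thm:main} for $\MIX$. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Unification with parameters is undecidable in every logic between the
implicational Lambek--van Benthem calculus and MLL with mix. It follows that
the admissible rules with parameters of BCI, IMLL, and MLL cannot be
recursively enumerated. In the terms of second-order linear logic,
Corollary~\ref{cor:main} needs only one prenex polymorphic hypothesis,
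$\forall\vec X(\phi_1\mto\cdots\mto\phi_k\mto p)$, used once and instantiated
by quantifier-free formulas.

The base in our proof resembles the simulation base of proof-theoretic
semantics. There, a base makes a new atom imitate a given formula. Here, a
circular base leaves room for only one formula, and this constrains every
unifier, however it was built.

The parameters are used twice: they serve as atoms that can be defined and
guarded in the base, and they provide independent directions in which to
count. The argument therefore does not decide admissibility \emph{without}
parameters in these logics, nor does it determine the least number of
parameters for which unification is undecidable.

\appendix

\section{Omitted Proofs from Section~\ref{sec:mll}}\label{app:join}

\begin{proof}[Lemma~\ref{lem:join}]
All sequents displayed here are derivable in $\LP$, and all multisets are
non-empty. Fix an atom $o$. For $\varDelta=\psi_1,\dots,\psi_n$, write
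$\varDelta\mto\chi$ for $\psi_1\mto\cdots\mto\psi_n\mto\chi$. Put
$\langle\varDelta\rangle:=(\varDelta\mto o)\mto o$, so that
$\varDelta\seq\langle\varDelta\rangle$. Write $\varGamma\sim\varDelta$ if
$\varGamma\seq\chi$ and $\varDelta\seq\chi$ for some $\chi$. This relation is
reflexive and symmetric.

For transitivity, let $\phi$ witness $\varGamma\sim\varDelta$ and let $\psi$
witness $\varDelta\sim\varSigma$. Put $\kappa:=\varDelta\mto o$ and
\[
\chi:=\kappa\mto(\kappa\mto\phi\mto o)\mto(\kappa\mto\psi\mto o)\mto o .
\]
From $\varDelta\seq\psi$ we get
$\kappa,\ \kappa\mto\psi\mto o,\ \varDelta\seq o$, and so
$\kappa,\ \kappa\mto\psi\mto o\seq\kappa$. Hence
\[
\phi,\ \kappa,\ \kappa\mto\phi\mto o,\ \kappa\mto\psi\mto o\ \seq\ o ,
\]
which gives $\phi\seq\chi$. Symmetrically, $\psi\seq\chi$. By cut, $\chi$
witnesses $\varGamma\sim\varSigma$.

If $\phi$ witnesses $\varGamma\sim\varDelta$, then
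$\langle\phi,\varSigma\rangle$ witnesses
$\varGamma,\varSigma\sim\varDelta,\varSigma$. So the classes $[\varGamma]$
form a commutative semigroup under union. In it,
$[\varGamma]+[\varGamma\mto\langle\varDelta\rangle]=[\varDelta]$ for all
$\varGamma$ and $\varDelta$, and therefore it is a group. Since
$\phi,\phi\mto\psi\seq\psi$, we have $[\phi\mto\psi]=[\psi]-[\phi]$. Thus
$[\varGamma]$ is the image of $\#\varGamma$ under the homomorphism sending
each atom $a$ to $[a]$. Equal counts therefore give equal classes. \qed
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:complete}}\label{app:circ}

Identity, $\vB\phi^\bot,\phi$, follows by induction on $\phi$ without using
$\baseB$.

\begin{lemma}[Cut]\label{lem:cut}
If $\varDelta,\phi$ and $\varDelta',\phi^\bot$ have derivations with $m$ and
$n$ steps, then $\varDelta,\varDelta'$ has a derivation with fewer than $m+n$
steps.
\end{lemma}

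\begin{proof}
By induction on $m+n$. If one derivation is an identity axiom, take the other.
If the cut formula is a side formula of the last step of one derivation, apply
the induction hypothesis (IH) to the premiss containing it and repeat that
step. Otherwise the cut formula is principal on both sides, and there are three
cases.
\begin{itemize}
\item If it is $\unit$, use the axiom $\varnothing$.
\item If it is introduced by the two rules of $\baseB$, apply the IH to their
premisses, cutting on $C[a]$.
\item If it is introduced by $\otimes$ and $\parr$, let the premisses have
$m_1$, $m_2$, and $n-1$ steps, where $m=m_1+m_2+1$. Cutting the first factor
gives a derivation with fewer than $m_1+n-1$ steps. The IH then applies to the
second factor, and the result has fewer than $m+n$ steps. \qed
\end{itemize}
\end{proof}

\begin{proof}[Circ-Split]
Follow the occurrence of $\phi\otimes\psi$ upwards in a derivation. No axiom
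contains a tensor, so we reach a step at which it is principal, with premisses
$\varTheta,\phi$ and $\varTheta',\psi$. Then $\varTheta,\varTheta'$ is a
residue of $\varDelta$. Below this step the occurrence is only a side formula.
So the first premiss may be replaced by $\varTheta,\phi'$. \qed
\end{proof}

We shall use two simple facts about a multiset $\varTheta$ in which $a$ does
not occur positively.
\begin{enumerate}
\item[(a)] In a residue of $\varTheta$, the atom $a$ does not occur
positively, and $b$ has no more positive occurrences than in $\varTheta$. This
is because neither atom occurs positively in $C[a]^\bot$.
\item[(b)] If $\vB b^\bot,\varTheta$, then $b$ occurs positively in
$\varTheta$. To see this, follow $b^\bot$ up to its axiom and use (a).
\end{enumerate}
From now on, assume that $\chi\equiv C[\chi]$.

\begin{proof}[Circ-Depth]
We show the following by induction on $n$: if
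$\vB C^n[\chi]^\bot,\varTheta$ and $a$ does not occur positively in
$\varTheta$, then $b$ has at least $n$ positive occurrences in $\varTheta$.
The case $n=0$ is trivial. For $n>0$, (Circ-Split) and the inversion of
$\parr$ give a residue $\varTheta_1,\varTheta_2$ of $\varTheta$ with
\[
\vB C^{n-1}[\chi]^\bot,\rho,\varTheta_1\qquad\mbox{and}\qquad
\vB b^\bot,\varTheta_2 .
\]
Neither $a$ nor $b$ occurs in $\rho$. So the IH finds $n-1$ positive
occurrences of $b$ in $\varTheta_1$, and (b) finds one in $\varTheta_2$. By
(a), there are at least $n$ in $\varTheta$.

Now $\chi\equiv C^n[\chi]$ for all $n$. So $\vB\chi^\bot,\varTheta$ gives
$\vB C^n[\chi]^\bot,\varTheta$ for all $n$, which is impossible unless $a$
occurs positively in $\varTheta$. \qed
\end{proof}

Put $K:=C[\chi]^\bot=(\chi^\bot\parr\rho)\otimes b^\bot$. By (Circ-Depth), cut,
and inversion, we have:
\begin{enumerate}
\item[(c)] In a derivable multiset that contains $K$ or $\chi^\bot\parr\rho$,
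the atom $a$ occurs positively in some other member.
\end{enumerate}

The remaining two claims share one case distinction. Consider a derivation of
$K,\phi\otimes\psi,\varLambda$, where $a$ does not occur positively in
$\varLambda$. Move upwards while neither displayed tensor is principal. By (a)
and (c), the two always pass to the same premiss. We therefore reach a step at
which one of them is principal, and whose other formulas form a residue
$\varLambda_1,\varLambda_2$ of $\varLambda$.
\begin{enumerate}
\item[(I)] If $K$ is principal, then by (c) the premisses are
$\chi^\bot\parr\rho,\ \phi\otimes\psi,\ \varLambda_1$ and
$b^\bot,\varLambda_2$. By (b), $b$ occurs positively in $\varLambda_2$, and
hence in $\varLambda$.
\item[(II)] If $\phi\otimes\psi$ is principal, then the premisses are
$K,\phi,\varLambda_1$ and $\psi,\varLambda_2$, or the same with $\phi$ and
$\psi$ exchanged.
\end{enumerate}

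\begin{proof}[Circ-Prime]
We have $\vB K,\phi\otimes\psi$. As $\varLambda$ is empty, case (II) applies.
By symmetry, suppose that $\vB K,\phi$ and $\vB\psi$. Then $\chi\le\phi$ and
$\phi\le\phi\otimes\psi\le\chi$. \qed
\end{proof}

\begin{lemma}\label{lem:free}
If $\rho^\bot\le\theta\otimes\rho^\bot$, then $\vB\theta$.
\end{lemma}

\begin{proof}
Let $n$ exceed the number of leaves of $\rho$. Iterating the hypothesis gives
$\vB\rho,\ \theta\otimes(\cdots\otimes(\theta\otimes\rho^\bot))$, with $n$
copies of $\theta$. Applying (Circ-Split) $n$ times gives a residue
$\varTheta_1,\dots,\varTheta_n$ of $\rho$ with $\vB\varTheta_i,\theta$ for each
$i$. Since $a$ does not occur in $\rho$, this residue has fewer than $n$
members. So some $\varTheta_i$ is empty. \qed
\end{proof}

\begin{proof}[Circ-Cancel]
From $C[\chi]\le\chi\le C[\phi]$ we get $\vB K,\ \phi\otimes\rho^\bot,\ b$.
Apply the case distinction with $\varLambda=b$. In case (II), $K$ accompanies
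$\phi$ by (c), and the other premiss contradicts \eqref{eq:rho}. So case (I)
holds, with $\varLambda_2=b$ and $\varLambda_1$ empty. Thus
$\vB\chi^\bot\parr\rho,\ \phi\otimes\rho^\bot$. Inverting the $\parr$ and
using $C[\chi]\le\chi$, we obtain
\[
\vB K,\ \phi\otimes\rho^\bot,\ \rho .
\]
Apply the case distinction to a derivation of this multiset, with
$\varLambda=\rho$. Case (I) is impossible, since $b$ does not occur in $\rho$.
So, using (c) again, the step we reach has the premisses
\[
K,\phi,\varLambda_1\qquad\mbox{and}\qquad\rho^\bot,\varLambda_2 .
\]
Let $\theta$ be the tensor of the negations of the members of $\varLambda_1$,
or $\unit$ if there are none. Then $\vB\theta,\varLambda_1$. Put this in the
place of the first premiss. In the steps below it, omit $K$ and replace
$\phi\otimes\rho^\bot$ by $\theta\otimes\rho^\bot$; both were only side
formulas there. The result derives $\theta\otimes\rho^\bot,\rho$. By
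Lemma~\ref{lem:free}, $\vB\theta$.

Finally, $\vB K,\phi,\varLambda_1$ gives $\vB K,\phi,\theta^\bot$. A cut on
$\theta$ gives $\vB K,\phi$, and hence $\chi\le C[\chi]\le\phi$. \qed
\end{proof}

\end{document}
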